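\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Linearly many abnormal edges in 5-edge-colorings of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
An edge of a properly edge-colored cubic graph is abnormal if exactly four colors appear at its two ends.
Mattiolo, Mazzuoccolo and Mkrtchyan conjectured in 2021 that the Petersen coloring conjecture is equivalent to the existence of proper 5-edge-colorings with sublinearly many abnormal edges, even if such colorings are required only for cyclically 4-edge-connected graphs.
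The Petersen coloring conjecture was disproved in 2026, so their conjecture now says that no sublinear bound exists.
In this paper, we prove it in a stronger form.
We construct cyclically 5-edge-connected cubic graphs $G$ of arbitrarily large order such that every proper 5-edge-coloring of $G$ has at least $\frac{1}{299}|V(G)|$ abnormal edges.
The proof uses no computer.}
\end{abstract}

\section{Introduction}
The subject of this paper is an approximate form of Jaeger's Petersen coloring conjecture \cite{Jaeger_1988}.
In terms of edge-colorings, Jaeger's conjecture asks for a proper 5-edge-coloring without abnormal edges in every bridgeless cubic graph.
Counterexamples were found recently \cite{GJMMMU,Putman}.
They leave open the possibility that the conjecture is almost true for well connected graphs, in the sense that a graph of order $n$ can always be colored with $o(n)$ abnormal edges.
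By a conjecture of Mattiolo, Mazzuoccolo and Mkrtchyan \cite{MMM}, this should fail for cyclically 4-edge-connected graphs.
We prove that it fails even for cyclically 5-edge-connected graphs, where a positive proportion of the edges can be forced to be abnormal.

\subsection{Petersen colorings}
Let $P$ be the Petersen graph. A \textit{star} of $P$ is the set of the three edges at one vertex.
A \textit{Petersen coloring} of a cubic graph $G$ is a mapping from $E(G)$ to $E(P)$ which sends the three edges at each vertex of $G$ onto a star.

\begin{conjecture}[The Petersen coloring conjecture \cite{Jaeger_1988}]\label{conj_P}
	A cubic graph without bridges admits a Petersen coloring.
\end{conjecture}

This statement would have implied the Berge-Fulkerson conjecture and the 5-cycle double cover conjecture, but it is false.
A counterexample of order 68 was announced online in July 2026 (see \cite{GJMMMU}), and Putman \cite{Putman} found counterexamples of order 112.
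Recall that a cubic graph is \textit{cyclically $k$-edge-connected} if no set of fewer than $k$ edges separates two of its circuits.
Goedgebeur, Jooken, M\'a\v{c}ajov\'a, Mattiolo, Mazzuoccolo and Ulyanov proved the following.

\begin{theorem}[\cite{GJMMMU}]\label{thm_52}
	For $n=52$ and for every even $n\geq 60$, some cyclically 4-edge-connected cubic graph of order $n$ has no Petersen coloring.
\end{theorem}

Their proof is based on a subgraph with eight vertices that is attached by four edges, and they ask whether cyclic connectivity 5 is possible (\cite{GJMMMU}, Problem 11).

\subsection{Abnormal edges}
Consider a proper 5-edge-coloring of a cubic graph.
An edge is called \textit{poor}, \textit{abnormal} or \textit{rich} according as three, four or five colors appear on the edges incident with its ends.

\begin{theorem}[\cite{Jaeger_1985}]
	A cubic graph admits a Petersen coloring exactly when some proper 5-edge-coloring of it has no abnormal edge.
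\end{theorem}

Thus, the least possible number of abnormal edges measures how far a graph is from having a Petersen coloring.
The problem of bounding this number goes back to \v{S}\'amal \cite{Samal_2011}.
The known general upper bounds are linear in the order of the graph; we refer to \cite{MMM} for an account.

\subsection{Sublinear approximations}
We say that a class of cubic graphs has a \textit{sublinear approximation} if there is a function $f$ with $f(n)/n\rightarrow 0$ such that each graph $G$ of the class has a proper 5-edge-coloring with at most $f(|V(G)|)$ abnormal edges.
Kochol \cite{Kochol_2002} showed that several conjectures on flows and on hamiltonicity are equivalent to relaxations of this kind.
Mattiolo, Mazzuoccolo and Mkrtchyan proposed the same for Petersen colorings.

\begin{conjecture}[\cite{MMM}]\label{conj_MMM}
	The following five statements are equivalent.
	\begin{enumerate}[(a)]
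		\item Conjecture \ref{conj_P} is true.
		\item Bridgeless cubic graphs have a sublinear approximation.
		\item 2-connected cubic graphs have a sublinear approximation.
		\item 3-connected cubic graphs have a sublinear approximation.
		\item Cyclically 4-edge-connected cubic graphs have a sublinear approximation.
	\end{enumerate}
\end{conjecture}

They proved the equivalence of (a) and (b) by taking disjoint copies of a graph.
They also proved that (c), (d) and (e) are equivalent to the same statements with $f$ replaced by the constants 5, 7 and 9, respectively.
Theorem \ref{thm_52} alone does not refute (e).
In order to link many copies of a counterexample without creating small cuts, one has to cut each copy open, and the opened copy may have a Petersen coloring.
Our main result is the following.

\begin{theorem}\label{thm_main}
	For every even integer $k\geq 2$, there is a cyclically 5-edge-connected cubic graph of order $299k$ in which every proper 5-edge-coloring has at least $k$ abnormal edges.
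\end{theorem}

These graphs belong to all four classes of Conjecture \ref{conj_MMM}, which gives the next statement.

\begin{corollary}
	Cyclically 5-edge-connected cubic graphs have no sublinear approximation.
	In particular, the statements (a)--(e) are all false, and Conjecture \ref{conj_MMM} is true.
\end{corollary}

The graphs also have the properties requested in Problem 11 of \cite{GJMMMU}.
We do not claim that the constant 299 is best possible.

The proof builds a subgraph of order 299 that has no Petersen coloring although seven edges leave it.
The multipole $F(L)$ below and the arrangement of three such multipoles around a vertex are taken from \cite{GJMMMU}.
Our two smallest pieces, the dyad and the triad, are standard in the theory of snarks (see \cite{MRS}).
Replacing a path by a larger multipole that imitates it is in the spirit of Kochol's superposition \cite{Kochol_1996}.
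Everything we need about these objects is proved in the next section.

\section{Definitions and lemmas}
The vertices of $P$ are the 2-element subsets of $\{1,\ldots,5\}$, and two of them are adjacent if they are disjoint.
We write $12|34$ for the edge between $\{1,2\}$ and $\{3,4\}$, and so on.
The \textit{color} of an edge of $P$ is the element that lies in neither of its ends.
For $p,q\in E(P)$, let $d(p,q)$ be their distance in the line graph of $P$. We call $p$ and $q$ \textit{opposite} if $d(p,q)=3$.
If $U$ is an end of $p$, then $U\setminus p$ denotes the pair of edges at $U$ other than $p$.
For a vertex set $S$ of a graph, $\partial(S)$ denotes the number of edges with exactly one end in $S$.
We use the following well-known properties of $P$.
\begin{itemize}
	\item[(P1)] $P$ has girth 5, and its automorphism group is transitive on the directed paths of length 2.
	If $d(p,q)\in\{1,2\}$, then exactly one edge is adjacent to both $p$ and $q$.
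	\item[(P2)] Two distinct edges are opposite if they have the same color, and they are at distance at most 2 otherwise.
	\item[(P3)] The five edges leaving a 5-circuit form a perfect matching. Two distinct perfect matchings have exactly one common edge.
	\item[(P4)] $\partial(S)\geq \min\{|S|+2,\ 12-|S|,\ 5\}$ for every nonempty proper subset $S$ of $V(P)$.
\end{itemize}

We treat Petersen colorings as flows, as in \cite{DNR,Jaeger_1985}.
Let $\Gamma$ be the quotient of $\mathbb{Z}_2^{E(P)}$ by the subspace spanned by the stars, and regard the edges of $P$ as elements of $\Gamma$.
A set of edges has sum 0 if and only if it is an edge-cut.
Hence, by (P4), the edges are distinct non-zero elements of $\Gamma$, and three edges have sum 0 if and only if they form a star.
In particular, $p+q$ is an edge if and only if $p$ and $q$ are adjacent, and then it is the third edge of their star.

A \textit{multipole} is a cubic graph in which some edges, called \textit{dangling}, have only one end.
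To \textit{join} two dangling edges is to replace them by one edge between their ends.
Petersen colorings of multipoles are defined in the same way as for graphs.
When a Petersen coloring is fixed, we use the same letter for an edge and for its image in $P$.
By adding the stars at all the vertices, we get the following lemma.

\begin{lemma}\label{lem_sum}
	In a Petersen coloring of a multipole, the dangling edges have sum 0.
\end{lemma}

A vertex set $S$ of a cubic graph induces a multipole whose dangling edges are the edges leaving $S$.
The next lemma is a local form of one direction of Jaeger's theorem.

\begin{lemma}\label{lem_normal}
	Let $c$ be a proper 5-edge-coloring of a cubic graph $G$ and let $S\subseteq V(G)$.
	If no edge with both ends in $S$ is abnormal, then the multipole induced by $S$ has a Petersen coloring.
\end{lemma}

\begin{proof}
	For $v\in S$, let $f(v)\in V(P)$ be the pair of colors missing at $v$.
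	For an edge $e$ at $v$, let $\phi_v(e)$ be the edge of color $c(e)$ at $f(v)$.
	Then $\phi_v$ maps the edges at $v$ onto a star.
	Let $e=uv$ with $u,v\in S$. If $e$ is poor, then $f(u)=f(v)$. If $e$ is rich, then $f(u)$ and $f(v)$ are the ends of an edge of color $c(e)$.
	In both cases $\phi_u(e)=\phi_v(e)$, so the mappings $\phi_v$ together form a Petersen coloring.
\end{proof}

A \textit{$(2,2,1)$-pole} is a multipole with five dangling edges, which are divided into two pairs, called \textit{connectors}, and one \textit{residual edge}.
To join two connectors is to join their edges in pairs; either pairing may be used.
Under a Petersen coloring, a connector is \textit{equal} or \textit{adjacent} if the images of its two edges are equal or adjacent, respectively.

The \textit{dyad} $N$ is the $(2,2,1)$-pole of order 7 formed by three paths
$$n_1n_0n_2,\qquad n_1g_1g_2n_2,\qquad n_1h_1h_2n_2.$$
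Its residual edge is at $n_0$. One connector is at $g_1$ and $h_2$, and the other one is at $h_1$ and $g_2$.
It is the multipole obtained from $P$ by deleting the three vertices of a path of length 2.

\begin{lemma}\label{lem_N}
	Every Petersen coloring of $N$ satisfies one of the following, where $r$ is the residual edge.
	\begin{itemize}
		\item[(N1)] The connectors are $\{z,z\}$ and $U\setminus r$, where $U$ is an end of $r$, and $z$ is equal or adjacent to an edge of $U\setminus r$.
		\item[(N2)] Each connector consists of two edges at distance 2. All four of these edges are adjacent to $r$, and those at $h_1$ and $h_2$ are equal or adjacent.
		\item[(N3)] There is a star $\{r,x,y\}$ with $x=VX$ and $y=VY$ such that the connectors are $X\setminus x$ and $Y\setminus y$. The dangling edges at $g_1$ and $h_1$ are opposite.
	\end{itemize}
\end{lemma}

\begin{proof}
	Let $u$ and $v$ be the images of $n_0n_1$ and $n_0n_2$. Then $\{r,u,v\}$ is the star of a vertex $U$. Write $u=UU_1$ and $v=UU_2$.
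	For $i\in\{1,2\}$, the edges at $n_i$ are mapped onto the star of $U$ or of $U_i$.

	Consider one of the two paths of length 3 from $n_1$ to $n_2$, and let $c,p,c'$ be the images of its edges in order.
	We say that the path has \textit{ends} $(c,c')$.
	The edge $p$ is adjacent to both $c$ and $c'$, so by (P1) it is determined by them if $c\neq c'$.
	The dangling edges at the two inner vertices are $(c+p,c'+p)$, and we call this pair the \textit{trace} of the path.
	Each connector consists of the first entry of one trace and the second entry of the other.
	Up to the symmetry of $N$ that exchanges $n_1$ and $n_2$, there are three cases.

	Case 1: both $n_1$ and $n_2$ receive the star of $U$.
	If the two paths have ends $(r,u)$ and $(v,r)$, then their traces are $(u,r)$ and $(r,v)$, and (N1) holds with $z=r$.
	Otherwise they have ends $(r,r)$ and $(v,u)$. Their traces are $(z,z)$ and $(u,v)$ for an edge $z$ adjacent to $r$, and so the connectors are $\{z,v\}$ and $\{u,z\}$.
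	If $z\in\{u,v\}$, then (N1) holds. If not, then $z$ is at the other end of $r$, and (N2) holds.

	Case 2: $n_1$ receives the star of $U_1$, and $n_2$ receives the star of $U$.
	The paths have ends $(z,u)$ and $(z',r)$, where $\{z,z'\}=U_1\setminus u$.
	Their middle edges are $z'$ and $u$, so their traces are $(u,z)$ and $(z,v)$. Hence, (N1) holds.

	Case 3: $n_1$ and $n_2$ receive the stars of $U_1$ and $U_2$, respectively.
	By (P1), we may take $U=12$, $U_1=34$ and $U_2=35$, so that $r=12|45$.
	The ends of a path are not opposite. Therefore, the two paths are mapped onto the paths $34,15,24,35$ and $34,25,14,35$ of $P$.
	Their traces are $(15|23,\ 24|13)$ and $(25|13,\ 14|23)$, and both first entries have color 4.
	So, (N3) holds with $V=45$ and $\{X,Y\}=\{13,23\}$.
\end{proof}

The \textit{triad} $T$ is the $(2,2,1)$-pole of order 9 obtained from $N$ as follows.
Add two adjacent vertices $n_3$ and $n_4$, attach the dangling edges at $h_2$ and $n_0$ to $n_3$ and $n_4$, respectively, and give each new vertex a dangling edge.
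The connector at $g_1$ and $n_3$ is the \textit{head} of $T$, the connector at $g_2$ and $n_4$ is the \textit{tail} of $T$, and the residual edge is at $h_1$.
Note that both $N$ and $T$ have girth 5.

\begin{lemma}\label{lem_T}
	In every Petersen coloring of $T$, with residual edge $s$, the following hold.
	\begin{enumerate}[(i)]
		\item The head is adjacent, or it is $\{a,a\}$ for an edge $a$ opposite to $s$.
		\item The edge $s$ is equal or adjacent to an edge of the tail.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $a,b,t,t'$ be the dangling edges at $g_1,n_3,g_2,n_4$, respectively, and let $w=h_2n_3$ and $r=n_0n_4$.
	The dyad inside $T$ has connectors $\{a,w\}$ and $\{s,t\}$ and residual edge $r$.
	Observe that if the images of $w$ and $r$ are adjacent, then $n_3n_4$ is mapped to $w+r$, which gives $b=r$ and $t'=w$.
	We go through the outcomes of Lemma \ref{lem_N}.

	Suppose that (N1) holds with $s=t$. Then $a$ and $w$ are adjacent to $r$, so $b=r$ is adjacent to $a$.
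	Suppose that (N1) holds with $a=w$. Then $s$ is adjacent to $t$. Moreover, $b$ is adjacent to $a$, since $b$ and $w$ meet at $n_3$.
	Suppose that (N2) holds. Then $b=r$ is adjacent to $a$, and $t'=w$ is equal or adjacent to $s$.

	Finally, suppose that (N3) holds, say with $\{a,w\}=X\setminus x$. Then $s$ is adjacent to $t$, and $a$ is opposite to $s$.
	The only edge adjacent to both $w$ and $r$ is $x$. Hence, $n_3n_4$ is mapped to $x$, and $b=w+x=a$.
\end{proof}

Let $L$ be the $(2,2,1)$-pole formed by a path on three vertices, with a connector at each end and the residual edge at the middle vertex.
Both connectors of $L$ are always adjacent. We now define a substitute for $L$ that nearly has this property.
Take a dyad $N_0$ and two triads $T_1$ and $T_2$.
Join the tails of $T_1$ and $T_2$ to the two connectors of $N_0$, and join the residual edges of $T_1$ and $T_2$ to each other.
The result is a $(2,2,1)$-pole $M$ of order 25. Its connectors are the two heads, and its residual edge is that of $N_0$.

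\begin{lemma}\label{lem_M}
	In every Petersen coloring of $M$, with residual edge $e$, either both connectors are adjacent, or one is adjacent and the other is $\{a,a\}$ for an edge $a$ opposite to $e$.
\end{lemma}

\begin{proof}
	Each connector is equal or adjacent by Lemma \ref{lem_T}, and they are not both equal by Lemma \ref{lem_sum}.
	Assume that the head of $T_1$ is $\{a,a\}$, and let $s$ be the edge between $T_1$ and $T_2$. Then $a$ is opposite to $s$.
	By Lemma \ref{lem_sum}, the tail of $T_1$ has sum $s$, so it is adjacent.
	Thus, $N_0$ satisfies (N1) or (N3).
	In the case (N3), the tails are $X\setminus s$ and $Y\setminus y$, where $s=VX$ and $y=VY$ are distinct.
	Both edges of the tail of $T_2$ are then at distance 2 from $s$, contrary to Lemma \ref{lem_T}(ii).
	Hence, (N1) holds and $e=s$.
\end{proof}

For $Q\in\{L,M\}$, we define a $(2,2,1)$-pole $F(Q)$.
Take $Q$ and two dyads $N_1$ and $N_2$.
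For $i\in\{1,2\}$, join one connector of $N_i$ to the $i$-th connector of $Q$.
Then join one edge of the free connector of $N_1$ to one edge of the free connector of $N_2$, and call the new edge $z$.
Let $b_i$ be the remaining edge of that connector of $N_i$, and let $r_i$ be the residual edge of $N_i$.
The connectors of $F(Q)$ are the \textit{input} $I=\{r_1,r_2\}$ and the \textit{output} $J=\{b_1,b_2\}$. The residual edge is the residual edge $e$ of $Q$.
The orders of $F(L)$ and $F(M)$ are 17 and 39, respectively.

\begin{lemma}\label{lem_F}
	For $Q\in\{L,M\}$, every Petersen coloring of $F(Q)$ has the following properties.
	\begin{enumerate}[(i)]
		\item $d(b_1,b_2)\leq 2$.
		\item If $d(r_1,r_2)=d(b_1,b_2)=2$, then $J\cup\{e\}$ lies in a perfect matching of $P$. If moreover $Q=L$, then so does $I\cup\{e\}$.
		\item If $d(r_1,r_2)\leq 1$, then the coloring is of one of three types.

		Type 1: $I=\{v,v\}$ and $J=X\setminus e$, where $e=XY$ and $v\in Y\setminus e$.

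		Type 2: $I=\{e,x\}$ and $J=X\setminus x$, where $x$ is adjacent to $e$ and $X$ is the end of $x$ not on $e$.

		Type 3: $I=Y\setminus e$ for an end $Y$ of $e$, and $J=\{v,v\}$, where $v$ is opposite to no edge of $I$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $u_i$ be the sum of the $i$-th connector of $Q$.
	This connector is equal or adjacent, so $N_i$ does not satisfy (N2).
	By Lemmas \ref{lem_N} and \ref{lem_M}, each $N_i$ is in one of the following three states.
	\begin{itemize}
		\item \textit{Straight}: $u_i$ is an edge and (N1) holds. Then $r_i=u_i$, $b_i=z$ and $d(z,u_i)\leq 2$.
		\item \textit{Crossed}: $u_i$ is an edge and (N3) holds. Then there is an edge $x_i=V_iX_i$ such that $\{u_i,r_i\}=V_i\setminus x_i$ and $\{b_i,z\}=X_i\setminus x_i$. In particular, $d(z,u_i)=2$.
		\item \textit{Switched}: $u_i=0$ and (N1) holds. Then $\{b_i,z\}=U\setminus r_i$ for an end $U$ of $r_i$.
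		Some edge opposite to $e$ is equal or adjacent to $b_i$ or $z$, and therefore $U$ is not an end of $e$.
	\end{itemize}
	In each state, $b_i$ is equal or adjacent to $z$. This proves (i).
	For (ii) and (iii), note that there is nothing to prove if $d(r_1,r_2)\geq 2$ and $J$ is adjacent.

	Case 1: neither dyad is switched. Then $\{u_1,u_2,e\}$ is the star of a vertex $Y$.
	If both dyads are straight, then the coloring is of type 3. By symmetry, two subcases remain.

	Subcase 1.1: $N_1$ is crossed and $N_2$ is straight. Then $I=\{r_1,u_2\}$ and $J=X_1\setminus x_1$.
	If $V_1\neq Y$, then $d(r_1,r_2)=2$ and $J$ is adjacent.
	If $V_1=Y$, then $\{r_1,x_1\}=\{u_2,e\}$, and the coloring is of type 1 when $x_1=e$ and of type 2 when $x_1=u_2$.

	Subcase 1.2: both dyads are crossed.
	Assume first that $V_1=Y$; the case $V_2=Y$ is symmetric.
	The edge $x_1$ is adjacent to $z$, while $u_2$ is not. So, $x_1=e$.
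	Now both $e$ and $x_2$ are adjacent to $z$ and to $u_2$, and (P1) gives $x_2=e$.
	It follows that $V_2=Y$ and $X_2=X_1$. Thus, $I=Y\setminus e$, and $b_1=b_2$ is adjacent to $e$. The coloring is of type 3.

	Assume next that $Y\notin\{V_1,V_2\}$, so that $u_i=YV_i$ for $i\in\{1,2\}$.
	Since $P$ has no 4-circuit, $X_1\neq X_2$, and hence $z=X_1X_2$.
	Then $YV_1X_1X_2V_2$ is a 5-circuit, and the edges leaving it are $e,r_1,b_1,b_2,r_2$.
	By (P3), they form a perfect matching. So, (ii) holds and (iii) does not apply.

	Case 2: one dyad is switched, say $N_1$. Then $Q=M$, $u_2=e$ and $\{b_1,z\}=U\setminus r_1$, where $U$ is not an end of $e$.

	Subcase 2.1: $N_2$ is straight. Then $I=\{r_1,e\}$ and $J=U\setminus r_1$.
	As $U$ is not an end of $e$, we have $r_1\neq e$, and the coloring is of type 2 if $r_1$ is adjacent to $e$.
	Otherwise, $d(r_1,r_2)\geq 2$ and $J$ is adjacent.

	Subcase 2.2: $N_2$ is crossed. The star of $V_2$ is $\{e,r_2,x_2\}$, and each of $U$ and $X_2$ is an end of $z$.
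	Assume first that $U=X_2$, so that $\{r_1,b_1\}=\{x_2,b_2\}$.
	If $r_1=x_2$, then $I=V_2\setminus e$, and $b_1=b_2$ is adjacent to $x_2$. The coloring is then of type 3.
	If $r_1=b_2$, then $d(r_1,r_2)=2$ and $J$ is adjacent.

	Assume next that $z=X_2U$. Write $r_2=WV_2$ and $r_1=UW'$.
	Since $P$ has girth 5, the sequence $WV_2X_2UW'$ is a path whose only possible chord is $WW'$.
	Hence, $d(r_1,r_2)\geq 2$. If equality holds, then $WW'$ is an edge and completes a 5-circuit.
	The edges $e,b_2,b_1$ leave this circuit, and (ii) follows from (P3).
\end{proof}

Our last lemma serves to check the cyclic connectivity.
Let $G$ be a cubic graph of girth at least 5.
Any set of at most four vertices induces a forest in $G$, and so
\begin{equation}\label{eq_small}
	\partial(S)\geq 5 \quad\text{whenever } |S|\in\{3,4\}.
\end{equation}
We will also use the standard inequalities
\begin{equation}\label{eq_sub}
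	\partial(S\cup B)+\partial(S\cap B)\leq \partial(S)+\partial(B),\qquad
	\partial(S\setminus B)+\partial(B\setminus S)\leq \partial(S)+\partial(B).
\end{equation}
A set $A\subseteq V(G)$ is \textit{solid} if $\partial(S)\geq 5$ for all $S\subseteq A$ with $|S|\geq 3$.
A \textit{block} is a single vertex or a solid set $B$ with $|B|\geq 5$ and $\partial(B)=5$.

\begin{lemma}\label{lem_solid}
	Let $G$ be a cubic graph of girth at least 5, and let $A\subseteq V(G)$ be partitioned into blocks.
	If $\partial(S)\geq 5$ for every union $S$ of these blocks with $|S|\geq 3$, then $A$ is solid.
\end{lemma}

\begin{proof}
	Suppose not. Among the sets $S\subseteq A$ with $|S|\geq 3$ and $\partial(S)\leq 4$, choose one that splits the fewest blocks.
	By assumption it splits some block $B$, and by (\ref{eq_small}) we have $|S|\geq 5$.
	If $|S\cap B|\geq 3$, then $\partial(S\cap B)\geq 5$, and (\ref{eq_sub}) gives $\partial(S\cup B)\leq 4$.
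	Otherwise, $|B\setminus S|\geq 3$ and $|S\setminus B|\geq 3$, and (\ref{eq_sub}) gives $\partial(S\setminus B)\leq 4$.
	Either way, we obtain a set that contradicts the choice of $S$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
Let $F_1$ be a copy of $F(L)$, and let $F_2$ and $F_3$ be copies of $F(M)$.
Denote by $I_i$, $J_i$ and $e_i$ the input, the output and the residual edge of $F_i$, with indices modulo 3.
Join $J_i$ to $I_{i+1}$ for each $i$, and attach $e_1,e_2,e_3$ to a new vertex $o$.
This gives a cubic graph $G_0$ of order 96.
Let $K$ be obtained from $G_0$ by deleting the three vertices of the copy of $L$ in $F_1$.
It is a $(2,2,1)$-pole of order 93, whose connectors and residual edge are those of the deleted copy of $L$.

\begin{claim}\label{cl_K}
	$K$ has no Petersen coloring in which both connectors are adjacent.
\end{claim}

\begin{proof}
	In such a coloring, the sums of the two connectors are edges, and by Lemma \ref{lem_sum} they form a star with the residual edge.
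	So, the coloring extends to $G_0$. We show that this is impossible.
	Let $O$ be the vertex of $P$ with star $\{e_1,e_2,e_3\}$, and write $e_i=OU_i$.
	By Lemma \ref{lem_F}(i), the two edges of each pair $J_i=I_{i+1}$ are at distance at most 2.

	Suppose that the distance is 2 for all three pairs.
	By Lemma \ref{lem_F}(ii), each of $I_1\cup\{e_1\}$ and $J_3\cup\{e_3\}$ lies in a perfect matching.
	These two matchings share the two edges of $I_1=J_3$, so they coincide by (P3).
	But $e_1$ and $e_3$ are adjacent, a contradiction.

	Hence, some input is equal or adjacent.
	In each type of Lemma \ref{lem_F}(iii), the output is again equal or adjacent. So, every $F_i$ has one of the three types.
	If $F_i$ is of type 1, then $I_{i+1}$ is adjacent with sum $e_i\neq e_{i+1}$, and so $F_{i+1}$ is of type 2.
	If $F_i$ is of type 2, then $I_{i+1}$ is adjacent and both of its edges are at distance 2 from $e_i$. Thus, $e_{i+1}\notin I_{i+1}$ and $F_{i+1}$ is of type 3.
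	If $F_i$ is of type 3, then $I_{i+1}$ is equal, and so $F_{i+1}$ is of type 1.

	Choose $i$ so that $F_i,F_{i+1},F_{i+2}$ are of types $1,2,3$, respectively.
	Since $J_i=I_{i+1}$ contains $e_{i+1}$, we have $J_i=O\setminus e_i$. Therefore, $I_i=\{v,v\}$ with $v\in U_i\setminus e_i$.
	The pair $J_{i+1}=I_{i+2}$ is $Y\setminus e_{i+2}$ for an end $Y$ of $e_{i+2}$, and it does not contain $e_{i+1}$. Therefore, $I_{i+2}=U_{i+2}\setminus e_{i+2}$.
	For each $j$, the colors of the two edges of $U_j\setminus e_j$ are the two elements of $O$.
	Hence, $v$ has the same color as some edge of $I_{i+2}$. The two edges are distinct because $P$ has no triangle, so they are opposite by (P2).
	Since $J_{i+2}=\{v,v\}$, this contradicts the fact that $F_{i+2}$ is of type 3.
\end{proof}

Next, take a triad and a copy of $K$. Join the tail of the triad to one connector of $K$, and attach the two residual edges to a new vertex $w$ that has one dangling edge.
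The result is a $(2,2,1)$-pole $D$ of order 103.
Its \textit{head} is the head of the triad, its \textit{tail} is the free connector of $K$, and its residual edge is at $w$.

\begin{claim}\label{cl_D}
	The head of $D$ is adjacent in every Petersen coloring of $D$.
\end{claim}

\begin{proof}
	Otherwise, it is equal by Lemma \ref{lem_T}(i).
	Let $s$ and $e$ be the residual edges of the triad and of $K$, respectively.
	Lemma \ref{lem_sum}, applied first to the triad and then to $K$, shows that the connectors of $K$ have sums $s$ and $s+e$.
	Since $s$ and $e$ meet at $w$, both sums are edges of $P$. So, both connectors of $K$ are adjacent, contrary to Claim \ref{cl_K}.
\end{proof}

Let $k\geq 2$ be even. Take multipoles $B_1,\ldots,B_{3k}$, with indices modulo $3k$, where $B_i$ is a copy of $K$ if $i\equiv 2 \pmod 3$ and a copy of $D$ otherwise.
For $1\leq j\leq k$, join the heads of $B_{3j-2}$ and $B_{3j}$ to the two connectors of $B_{3j-1}$, and join the tail of $B_{3j}$ to the tail of $B_{3j+1}$.
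For $1\leq i\leq \frac{3k}{2}$, join the residual edges of $B_i$ and $B_{i+3k/2}$.
Denote by $G$ the resulting cubic graph. Its order is $(103+93+103)k=299k$.

\begin{claim}\label{cl_abnormal}
	Every proper 5-edge-coloring of $G$ has at least $k$ abnormal edges.
\end{claim}

\begin{proof}
	Let $S_j$ be the vertex set of $B_{3j-2}\cup B_{3j-1}\cup B_{3j}$.
	In a Petersen coloring of the multipole induced by $S_j$, both connectors of $B_{3j-1}$ would be adjacent by Claim \ref{cl_D}, which Claim \ref{cl_K} forbids.
	By Lemma \ref{lem_normal}, some abnormal edge has both ends in $S_j$. The sets $S_1,\ldots,S_k$ are pairwise disjoint, and the claim follows.
\end{proof}

It remains to determine the connectivity of $G$.

\begin{claim}\label{cl_girth}
	$G$ has girth 5.
\end{claim}

\begin{proof}
	By a \textit{piece} we mean a triad of the construction or a dyad that is not part of a triad.
	The pieces are disjoint induced subgraphs of girth 5.
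	The five edges leaving a piece do so at five distinct vertices, and the two vertices of each connector are non-adjacent.
	By the construction, between two pieces there is either at most one edge, or exactly two edges which form a connector of each.

	The vertices outside the pieces are the copies of $o$ and $w$.
	Since $\frac{3k}{2}$ is divisible by 3, the multipoles $B_i$ and $B_{i+3k/2}$ are both copies of $K$ or both copies of $D$.
	So, these vertices induce disjoint paths of the forms $oo'$ and $oww'o'$.
	The edges leaving one such path end in pairwise distinct pieces.

	Suppose that $C$ is a circuit of length at most 4.
	Then $C$ meets a piece, but it is not contained in one.
	Each time $C$ passes through a piece, it uses at least two vertices of that piece.
	If there is only one such passage, then the rest of $C$ lies in one of the paths above and sends two edges to the same piece, which is impossible.
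	So, there are two passages, each consisting of two adjacent vertices, and they are linked by two edges.
	This is impossible as well, since the vertices of a connector are non-adjacent.
\end{proof}

\begin{claim}\label{cl_block}
	The vertex set of each $B_i$ is a block of $G$.
\end{claim}

\begin{proof}
	We show in turn that the copies of $N,T,M,F(M),K$ and $D$ in $G$ are blocks.
	Each of them has at least five vertices and is left by exactly five edges, so only solidity needs a proof.
	A dyad is solid by (P4), since it is induced by seven vertices of $P$.
	For the other multipoles we apply Lemma \ref{lem_solid}.

	A triad consists of a dyad and two vertices. The dyad together with one of these vertices has $\partial=6$.
	Each of $M$ and $F(M)$ consists of three blocks with $\partial=5$, and any two of them are linked by at most two edges. So, the union of any two has $\partial\geq 6$.

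	The multipole $K$ consists of the vertex $o$ and four larger blocks, namely $F_2$, $F_3$ and the two dyads of $F_1$.
	There are two edges between $F_2$ and $F_3$, and one edge between any other two of the four.
	Hence, a union of $j$ of these four blocks has
	$$\partial\geq 5j-2\left(\binom{j}{2}+1\right)\geq 6 \qquad\text{for } j\in\{2,3,4\}.$$
	Adding $o$ lowers $\partial$ by 1 if the union contains both $F_2$ and $F_3$, and raises $\partial$ otherwise. Thus, $K$ is solid.

	Finally, $D$ consists of a triad, a copy of $K$ and the vertex $w$, and the union of any two of these has $\partial=6$.
\end{proof}

\begin{claim}\label{cl_cyclic}
	$G$ is cyclically 5-edge-connected.
\end{claim}

\begin{proof}
	We identify each $B_i$ with its vertex set.
	Contracting all the $B_i$ gives a circuit of length $3k$ with all edges doubled, together with the chords between antipodal vertices.
	A nonempty proper vertex set of this graph is left by at least eight edges of the doubled circuit, unless it is an interval of the circuit.
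	An interval is left by four such edges and at least one chord.
	So, every nonempty proper union of the $B_i$ has $\partial\geq 5$. By Claim \ref{cl_block} and Lemma \ref{lem_solid}, the set $V(G)\setminus B_1$ is solid.

	Suppose that $G$ has an edge-cut of size at most 4 with a circuit on each side.
	By Claim \ref{cl_girth}, both sides have at least five vertices.
	If one side has at most two vertices in $B_1$, let $S$ be this side. Otherwise, let $S$ be a side with at least three vertices outside $B_1$.
	In both cases, $|B_1\setminus S|\geq 3$ and $|S\setminus B_1|\geq 3$.
	Since $B_1$ and its complement are solid, (\ref{eq_sub}) yields
	$$10\leq \partial(S\setminus B_1)+\partial(B_1\setminus S)\leq \partial(S)+\partial(B_1)\leq 9,$$
	a contradiction.
\end{proof}

Claims \ref{cl_abnormal} and \ref{cl_cyclic} together prove Theorem \ref{thm_main}.

\end{document}
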